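# ML, PL, QL and sequential likelihoods in Matérn field models

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Markov chains, Hjort and Varin found that the marginal composite likelihood (QL) loses little to maximum likelihood (ML), while the pseudo-likelihood (PL) can lose much. We carry out the comparison for a Matérn field of arbitrary smoothness $\nu$, observed at $n$ scattered sites in a bounded region of $\mathbb R^d$. Here the QL is inconsistent, the PL has efficiency bounded away from one, and Vecchia's sequential likelihood with $m$ neighbours can have efficiency zero for every $m$. We prove that a filtered sequential likelihood estimates variance and smoothness jointly with efficiency loss $O(m^{-\gamma+\eta})$, for every $\eta>0$, at a cost per evaluation linear in $n$. The exponent is $\gamma=2+2\nu/d$ for nearest neighbours, and $\gamma=3+4\nu/d$ for a new rule that includes a few distant sites. The same exponents govern the Kullback–Leibler error of Vecchia's approximation. Unless $\nu+d/2$ is an integer they are exact, and no choice of $m$ conditioning sites improves on the second.

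**Key words:** composite likelihood, efficiency, fixed-domain asymptotics, Matérn covariance, screening effect, Vecchia approximation

## 1. Introduction and summary

When a spatial likelihood is too expensive, it is usually replaced by a product of small pieces. The PL of Besag (1974) multiplies conditional densities. The QL, a composite likelihood in the sense of Lindsay (1988), multiplies marginal densities; Hjort and Omre (1994) proposed it for geostatistical models. Hjort and Varin (2008) compared both with the ML for Markov chains, which served as a tractable stand-in for spatial models. The underlying question is how much information is lost by using pieces of a given size, and which pieces lose least. We take up this question for the standard model of geostatistics.

The most widely used pieces today are those of Vecchia (1988), who orders the observations and conditions each on $m$ earlier ones; see also Datta et al. (2016). Stein, Chi and Welty (2004) introduced a restricted likelihood version, and found numerically that some distant conditioning sites can help. Guinness (2018) demonstrated the value of ordering from coarse to fine.

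The theory rests on the screening effect, studied by M. L. Stein (2002, 2011). Schäfer, Katzfuss and Owhadi (2021) proved exponential accuracy for Green's functions of elliptic differential operators with Dirichlet boundary conditions. Kang et al. (2024) derived estimation results for boundary-conditioned Matérn-type fields, with $m$ growing as a power of $\log n$. A Matérn covariance is the Green's function of a differential operator only if $\nu+d/2$ is an integer. In the plane this excludes the usual values $\nu=\frac12,\frac32,\frac52$, and it cannot hold throughout an interval of unknown $\nu$.

Zhang, Tang and Banerjee (2024) study Vecchia estimators on the line, and Szabó and Zhu (2024) study Vecchia processes as priors. Loh, Sun and Wen (2021) estimate smoothness by quadratic variations. Efficiency of the exact likelihood is treated in the preprint arXiv:2612.19977. To our knowledge, neither sharp rates in $m$ at scattered sites nor efficiency bounds for fixed $m$ and unknown smoothness have been obtained before.

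### 1.1. Estimation in Matérn fields

Let $Z$ be a stationary zero-mean Gaussian field on $\mathbb R^d$ with spectral density
$$(2\pi)^{-d}\sigma^2(\kappa^2+|\omega|^2)^{-s},\qquad s=\nu+d/2,\quad \nu>0.\tag{1.1}$$
We observe $Z_i=Z(x_i)$ at sites $x_1,\dots,x_n$ in a fixed cube $D$. The sites may change with $n$. Put $h_i=i^{-1/d}$. We assume that for some constant $K$ and every $i\le n$,
$$\begin{gathered}x_1,\dots,x_i\text{ are at least }h_i/K\text{ apart,}\\ \text{and each point of }D\text{ is within }Kh_i\text{ of one of them.}\end{gathered}\tag{1.2}$$
If this holds for $i=n$, the maximin ordering makes it hold for all $i$, with a larger $K$. That ordering always picks the site farthest from those already chosen.

The PL is $\prod_i p(Z_i\mid Z_j,\ j\ne i)$. A QL of order $k$ is a product $\prod_W p(Z_W)^{w_W}$ over sets $W$ of at most $k$ sites, with weights $w_W\ge0$. Vecchia's likelihood (VL) is
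$${\rm vl}_n=\prod_{i=1}^n p(Z_i\mid Z_{N_i}),\qquad N_i\subset\{x_1,\dots,x_{i-1}\},\quad |N_i|\le m.\tag{1.3}$$
It is the ratio of two QLs. For a Markov chain in its natural order, this ratio cancels the equilibrium penalty that Hjort and Varin identified in the QL, and returns the likelihood.

We consider two rules for $N_i$. The *near rule* takes the $m$ nearest predecessors, or all of them if there are fewer. The *graded rule* takes
$$\Gamma_i(R)=\bigl\{x_j:\ j<i,\ |x_i-x_j|\le R\min(\sqrt{h_ih_j},\,Rh_i)\bigr\},\qquad R=c_1m^{1/d}.\tag{1.4}$$
Thus early sites, which form a coarse net, are admitted from farther away. By (1.2), the set has at most $C(R/2^k)^d$ members with $4^k\le h_j/h_i<4^{k+1}$ when $2^k\le R$, and at most $C$ others. We fix $c_1$ so small that the total is at most $m$. Throughout,
$$\gamma=2+2\nu/d\ \text{ for the near rule},\qquad \gamma=3+4\nu/d\ \text{ for the graded rule}.\tag{1.5}$$

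Suppose $\nu$ is known to lie in $(\nu_-,\nu_+)$, with $\nu_->0$, and fix an integer $q\ge\nu_++d/2$. A *filter* is a finite signed measure with bounded support that annihilates all polynomials of degree at most $q$. Write $Z(u)=\int Z\,du$. Among filters of the form $\delta_{x_i}-\sum_{y\in N_i}a_y\delta_y$, let $u_i$ be the one for which $Z(u_i)$ has the smallest variance $v_i$. The restricted sequential likelihood (RL) is
$$\log{\rm rl}_n=-\tfrac12\sum_{i>i_0}\{\log v_i+Z(u_i)^2/v_i\},\tag{1.6}$$
where a fixed number $i_0$ of initial sites is skipped. Given the sets $N_i$, one evaluation costs $O(nm^3)$ operations.

This is the criterion of Stein, Chi and Welty (2004) for a polynomial trend, but we use it even when there is no trend. Removing polynomials to weaken the dependence in quadratic statistics is a classical device; see Istas and Lang (1997) and Kent and Wood (1997).

### 1.2. The present paper

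Section 2 shows that the QL and the PL cannot be efficient. Section 3 determines the decay of kriging weights at scattered sites and shows how to compress them. Section 4 gives the exact accuracy of the VL, proves that the graded rule is rate optimal, and shows that the VL estimator may nevertheless have efficiency zero. Section 5 contains the main estimation result, on the RL. Examples and remarks follow in Sections 6 and 7.

Constants $c,C,i_0,m_0,R_0$ may depend on $d,D,K,q,c_1$, on the true parameter and on auxiliary exponents. They do not depend on $n$, $i$ or $m$. Constants that may depend on $m$ are written $C_m$. In proofs the true $\sigma$ is 1.

## 2. The ML, QL and PL methods

For signed measures put $\langle u,v\rangle={\rm cov}(Z(u),Z(v))$, and let $\|u\|$ be the corresponding Hilbert norm. Its dual is the Sobolev norm
$$|F|_*^2=(2\pi)^{-d}\int|\widehat F|^2(\kappa^2+|\omega|^2)^s\,d\omega,$$
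so that $|u(F)|\le\|u\|\,|F|_*$, where $u(F)=\int F\,du$. We write $|u|_1$ for the total variation and $|u|_2$ for the Euclidean norm of the weights.

A family $(b_i)$ has *Bessel bound* $B$ if $\|\sum a_ib_i\|\le B|a|$ for all real vectors $a$. With the Hilbert–Schmidt norm on tensors, we then have
$${\rm Var}\sum_i Z(e_i)Z(b_i)\le2\Bigl\|\sum_i e_i\otimes b_i\Bigr\|^2\le2B^2\sum_i\|e_i\|^2.\tag{2.1}$$
The first inequality is an equality for symmetric tensors.

Let $\Psi_i$ be the Fourier multiplier $-\log\{h_i^2(\kappa^2+|\omega|^2)\}$. A filter has *radius* $r$ if it is supported in a ball of that radius. The following facts are proved in the Appendix.

**Lemma 1.**

(a) *For $i\ge i_0$ and $x\in D$ there is a measure $\pi_{i,x}$ on those of $x_1,\dots,x_i$ within $Ch_i$ of $x$, such that $|\pi_{i,x}|_1\le2$ and $\delta_x-\pi_{i,x}$ is a filter. The same holds for any other set of covering radius $Ch_i$, in $D$ or in $\mathbb R^d$.*

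(b) *A filter $g$ of radius $r$ has $\|g\|\le Cr^\nu|g|_1$.*

(c) *Let $h\le1$. If $F=\sum_ya_y\varphi((\cdot-y)/h)$, for a fixed smooth bump $\varphi$ and disjoint supports, then $|F|_*\le Ch^{-\nu}|a|$. A measure $g$ on a $ch$-separated set has $\|g\|\ge ch^\nu|g|_2$.*

(d) *Let the filters $g_k$ be supported in balls $B(z_k,r)$, with $r\le C$. If no point lies in more than $N$ of the doubled balls, then $\|\sum g_k\|^2\le CN\sum\|g_k\|^2$.*

(e) *A measure $g$ on a $ch_i$-separated set has $\|\Psi_ig\|\le C\log(1+i)\|g\|$. If it is also a filter of radius $Rh_i$, with $R\ge2$, then $\|\Psi_ig\|\le C(\log R)\|g\|$.*

Parts (a)–(c) show that (1.6) is well defined for $m\ge m_0$, with $v_i\asymp h_i^{2\nu}$.

For the rest of this section only $\sigma^2$ is unknown. The ML estimator has $\widehat\sigma^2/\sigma^2\sim\chi^2_n/n$. The *efficiency* of another unbiased estimator is therefore $2/\{n{\rm Var}(\widehat\sigma^2/\sigma^2)\}$.

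**QL Proposition.** *Every QL estimator of order $k$ has ${\rm Var}(\widehat\sigma^2/\sigma^2)\ge c/k^2$. For fixed $k$ it is inconsistent.*

*Proof.* Let $P_W$ be the projection on the span of $\delta_x$, $x\in W$. The estimator is the Gaussian quadratic form with operator $\sum w_WP_W/\sum w_W|W|$. The Matérn correlation is bounded below on $D$, so $g=\delta_{x_1}/\|\delta_{x_1}\|$ has $\langle P_Wg,g\rangle\ge c$ for every $W$. The operator thus has norm at least $c/k$, which gives the variance bound.

A centred Gaussian quadratic form has fourth moment at most 15 times its squared variance. Inconsistency follows from the Paley–Zygmund inequality. ∎

**PL Proposition.** *For large $n$, the PL estimator has efficiency at most $1-c$.*

*Proof.* Let $Q$ be the precision matrix of the data, and let $\Omega$ be $Q$ scaled to have unit diagonal. The estimator is the mean square of the standardised leave-one-out residuals, whose covariance matrix is $\Omega$. Its efficiency is $n/\{n+{\rm Tr}(\Omega-I)^2\}$.

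By Lemma 1(a,b), $Q_{ii}\ge ch_n^{-2\nu}$. Place $cn/\tau^d$ disjoint bumps of width $\tau h_n$ in $D$. Let $F$ be their combination with coefficients $a$, and $f$ its vector of values at the sites. Then
$$f^{\rm t}Qf\le|F|_*^2\le C(\tau h_n)^{-2\nu}|a|^2,\qquad \sum_iQ_{ii}f_i^2\ge c\tau^dh_n^{-2\nu}|a|^2.$$
For a large constant $\tau$ it follows that $\Omega$ has at least $cn$ eigenvalues below $\frac12$. ∎

**Remark 2.1.** For the exponential covariance on the line, related results are due to Bachoc, Bevilacqua and Velandia (2019) for pairwise likelihood, and to Bachoc, Lagnoux and Nguyen (2017) for the PL.

## 3. Kriging weights at scattered sites

Fix $i$ and write $h=h_i$. A *completion* is a set $Y$, consisting of $x_1,\dots,x_i$ and of points outside $D$, that is $ch$-separated and has covering radius $Ch$ in $\mathbb R^d$. One is obtained by adding a grid outside $D$.

Let $\bar P$ be the projection on the closed span of $\delta_y$, $y\in Y\setminus\{x_i\}$, and put $\bar u=\delta_{x_i}-\bar P\delta_{x_i}$. Every measure $u$ on $Y$ with weight 1 at $x_i$ satisfies
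$$\|u\|^2=\|\bar u\|^2+\|u-\bar u\|^2.\tag{3.1}$$
The task is therefore to approximate $\bar u$ by measures with small support.

In this section we use *local units*. The origin is $x_i$, the unit of length is $h$, and norms are divided by $h^\nu$. The inner product then has Fourier weight $1/a_h$, where $a_h(\omega)=(\kappa^2h^2+|\omega|^2)^s$. Let $A_h$ be the multiplier $a_h$. Put $\chi(y)=\langle\bar u,\delta_y\rangle$, so that $\bar u=A_h\chi$. A prime denotes differentiation in $\nu$.

**Lemma 2.** *We have $\|\bar u\|\asymp1$ and $\bar u=\sum_{y\in Y}\bar u_y\delta_y$, with*
$$|\bar u_y|\le C(1+|y|)^{-d-2s},\qquad \|\chi\|_{L^2(B(z,1))}\le C(1+|z|)^{-d-2s}.$$
*The same bounds hold for $\bar u'$ and $\chi'$, with $2s$ replaced by any $\beta\in(0,2s)$. Moreover $\bar u'=-\bar P\Psi_i\bar u$.*

On regular lattices such decay can be found by Fourier methods; see Buhmann (1990). For scattered sites we use the following theorem of Jaffard (1990), in the block form of Baskakov (1997).

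*Let an invertible operator on a Hilbert sum $\bigoplus_{z\in\mathbb Z^d}\mathcal H_z$ have blocks of norm at most $C(1+|z-z'|)^{-d-\beta}$, where $\beta>0$. Then its inverse satisfies a bound of the same form.*

The new constant is uniform over families with a common $C$ and uniformly bounded inverses, as one sees by applying the theorem to direct sums. We cannot apply it to the covariance matrix, which is not bounded uniformly as $h\to0$. We use a saddle-point operator instead.

*Proof.* Let $\Lambda$ and $M$ be the multipliers $a_1^{-1/2}$ and $a_h/a_1$ on $L^2(\mathbb R^d)$, and let $S\phi=(\Lambda\phi)|_Y$. On $L^2\oplus\ell^2(Y)$ define
$$\mathcal T(\phi,w)=(M\phi-S^*w,\ S\phi).$$
Split this space according to the unit cubes of $\mathbb R^d$.

*Decay of the blocks.* The kernel of $\Lambda$ is a Bessel kernel. It is square integrable, since $s>d/2$, and decays exponentially. Hence the blocks of $\Lambda$ and $S$ decay exponentially, as do their derivatives in $s$.

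For $M$ we use an expansion from E. M. Stein (1970, Ch. V). With $g=\kappa^2/(\kappa^2+|\omega|^2)$,
$$a_h/a_1=\{1-(1-h^2)g\}^s=1+\sum_{k\ge1}c_k(1-h^2)^kg^k,\qquad |c_k|\le Ck^{-1-s}.$$
Let $p_t$ be the Gaussian density with transform $e^{-t|\omega|^2/\kappa^2}$. The kernel of $g^k$ is $\int_0^\infty p_t\,t^{k-1}e^{-t}\,dt/(k-1)!$. Summing over $k$, the kernel of $M-I$ is bounded by
$$C\int_0^\infty p_t(y)(1+t)^{-1-s}\,dt.$$
This function is integrable and at most $C|y|^{-d-2s}$. So the blocks of $\mathcal T$ decay with exponent $d+2s$. Each differentiation in $s$ costs a factor $\log(k+1)$ in the bound on $c_k$. Thus $\mathcal T$ is differentiable, and the blocks of $\mathcal T'$ decay with exponent $d+\beta$.

*Invertibility.* Lemma 1(c) shows that $S^*$ is bounded below. Suppose $S\phi=0$, so that $F=\Lambda\phi$ vanishes on $Y$. Lemma 1(a), Sobolev embedding and inequality (A.1) of the Appendix give $|F(z)|\le C[F]_{s,B(z,C)}$, where $[\cdot]_s$ is the Sobolev seminorm. Squaring and integrating gives $\|F\|_{L^2}\le C[F]_{s,\mathbb R^d}$. Therefore
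$$(M\phi,\phi)_{L^2}\ge c[F]^2_{s,\mathbb R^d}\ge c\|\phi\|_{L^2}^2.$$
So $M$ is coercive on the kernel of $S$. These are the two conditions of Brezzi (1974), under which $\mathcal T$ has an inverse bounded in terms of the constants involved.

*Conclusion.* The blocks of $\mathcal T^{-1}$ now decay with exponent $d+2s$. Those of its derivative $-\mathcal T^{-1}\mathcal T'\mathcal T^{-1}$ decay with exponent $d+\beta$. Solve $\mathcal T(\phi,w)=(0,1_{\{0\}})$. Then $w=A_h\Lambda\phi$, so $\langle w,\delta_y\rangle=1_{\{y=0\}}$ on $Y$ and $\|w\|^2=w_0\le C$.

By Lemma 1(a,b) there is a filter on $Y$ of bounded norm with weight 1 at the origin. Its inner product with $w$ is 1, so $w_0\ge c$. Hence $\bar u=w/w_0$ and $\chi=\Lambda\phi/w_0$ satisfy the stated bounds. Finally, differentiating $\langle\bar u,\delta_y\rangle=0$ for $y\in Y\setminus\{0\}$ gives $\bar u'=-\bar P\Psi_i\bar u$. ∎

Let $t_i={\rm dist}(x_i,\partial D)/h_i$.

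**Lemma 3.** *Let either $\mu=\bar u$ and $\beta=2s$, or $\mu=\bar u'$ and $2s-d/4<\beta<2s$.*

(i) *For $R_0\le R\le C/h$ there is a filter $\mu^R$ on $Y\cap B(0,R)$, with the same weight as $\mu$ at the origin, such that $\|\mu-\mu^R\|\le CR^{\nu-\beta}$.*

(ii) *If $R\ge R_0$ and $t_i\ge CR^2$, there is a filter on $\{x_i\}\cup\Gamma_i(CR)$, with the same weight as $\mu$ at the origin, within distance $CR^{-\beta-d/2}$ of $\mu$.*

*Proof.* (i) Let $\varphi$ be smooth, equal to 1 on $B(0,\frac12)$ and supported in $B(0,1)$. For a monomial $p$ of degree at most $q$, put $F=(\varphi p)(\cdot/R)$. Since $hR\le C$,
$$\sup|A_hF|\le C\int a_h|\widehat F|\,d\omega\le CR^{-2s}.$$
The derivative in $s$ costs a factor $\log R$. Now $\bar u(F)=\int\chi A_hF$, and $\chi,\chi'$ are integrable. In both cases we obtain $|\mu(F)|\le CR^{-\beta}$.

Define
$$\mu^R=\varphi(\cdot/R)\,\mu-\sum_{y\in Y,\ 0<|y|\le R}p_R(y/R)\,\delta_y,$$
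with the polynomial $p_R$ of degree at most $q$ chosen to make this a filter. For $R\ge R_0$, every such polynomial $p$ satisfies $\sum p(y/R)^2\ge cR^d\sup_{B(0,1)}p^2$, because $Y$ has bounded covering radius. So $p_R$ exists and has coefficients $O(R^{-d-\beta})$. Together with Lemma 2 this gives
$$|(\mu-\mu^R)_y|\le C(R+|y|)^{-d-\beta}.\tag{3.2}$$

It follows that $\mu^{2r}-\mu^r$ is a filter of radius $2r$ and total variation $O(r^{-\beta})$. By Lemma 1(b) its norm is $O(r^{\nu-\beta})$. Sum over $r=R,2R,\dots$ until $r\asymp1/h$. The remainder has total variation $O(h^\beta)$, and $\|\delta_y\|=Ch^{-\nu}$ in local units. Since $\beta>\nu$, this proves (i).

(ii) For $k\ge0$ with $2^k\le R$, put
$$r=2^kR,\qquad \rho=4^k\le r,\qquad g_k=\mu^{2r}-\mu^r,\qquad j_k=\lfloor(i-1)/\rho^d\rfloor.$$
The condition on $t_i$ ensures that $g_k$ is supported in $D$ and that $j_k\ge i_0$. Also $g_k$ has no weight at the origin.

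Replace each atom $\delta_y$ of $g_k$ by $\pi_{j_k,y}$, and call the resulting filter $\widetilde g_k$. Mass moves a distance at most $C\rho$. So $\widetilde g_k$ is supported within distance $C2^kR$ of the origin, on sites with $h_j\ge4^kh_i$. These belong to $\Gamma_i(CR)$.

Group the atoms of $g_k$ by cubes of side $\rho$. This writes $g_k-\widetilde g_k$ as a sum of $O((r/\rho)^d)$ filters of radius $C\rho$ with bounded overlap. By (3.2), each has total variation $O(\rho^dr^{-d-\beta})$. Lemma 1(b,d) gives
$$\|g_k-\widetilde g_k\|^2\le C\rho^{2s}r^{-d-2\beta}=CR^{-d-2\beta}\,2^{k(4s-2\beta-d)}.$$
The exponent of $2^k$ is negative, so these errors sum to $O(R^{-\beta-d/2})$. By (i), the part of $\mu$ beyond the last scale has norm $O(R^{2(\nu-\beta)})$, which is smaller. The filter $\mu^R+\sum_k\widetilde g_k$ is the one required. ∎

Take $\mu=\bar u$ and $R\asymp m^{1/d}$. The squared errors in (i) and (ii) are then of order $R^{-2s-d}$ and $R^{-4s-d}$. These are the two rates $m^{-\gamma}$ of (1.5).

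Few sites are near the boundary. Put $k_n=n^{1-1/d}$ for $d\ge2$, and $k_n=\log n$ for $d=1$. Counting separated points within dyadic ranges of $i$ gives
$$\#\{i\le n:\ t_i\le t\}\le C(1+t)k_n.\tag{3.3}$$

## 4. The VL method

The product (1.3) is a probability density. Its Kullback–Leibler divergence from the true density, at the true parameter, is
$${\rm KL}_n={\rm E}\log\frac{p(Z_1,\dots,Z_n)}{{\rm vl}_n}=\frac12\sum_{i=1}^n\log\frac{{\rm Var}(Z_i\mid Z_{N_i})}{{\rm Var}(Z_i\mid Z_1,\dots,Z_{i-1})}.\tag{4.1}$$

**VL Proposition.**

(i) *For either rule, all $m\ge m_0$ and all $n\ge2$,*
$${\rm KL}_n\le C(nm^{-\gamma}+k_n).$$

(ii) *Suppose $s$ is not an integer. For all large $n$ and all $m\le\sqrt n$, the near rule has*
$${\rm KL}_n\ge cnm^{-2-2\nu/d},$$
*and every choice of sets $N_i$ with at most $m$ members has*
$${\rm KL}_n\ge cnm^{-3-4\nu/d}.$$

(iii) *Suppose $d\ge2$ and $\max(0,1-d/4)<\nu<1$, with $\nu$ and $\kappa$ known. For every fixed $m$ there are designs satisfying (1.2) on which the near-rule VL estimator of $\sigma^2$ has efficiency $O(n^{4(1-\nu)/d-1})$, which tends to zero.*

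*Proof of (i).* By Lemma 1(a–c), every term in (4.1) is bounded. The denominator is at least $\|\bar u\|^2$. The numerator is at most $\|u\|^2$, for any $u$ on $\{x_i\}\cup N_i$ with weight 1 at $x_i$.

Apply (3.1) and Lemma 3. Use $R=c\min(m^{1/d},t_i)$ for the near rule and $R=c\min(m^{1/d},\sqrt{t_i})$ for the graded rule. In both cases the $i$th term is at most $Cm^{-\gamma}+C(1+t_i)^{-2s}$. Since $2s>1$, (3.3) finishes the proof.

*Proof of (ii).* We first show that $\int\chi$ is bounded away from zero for a positive fraction of the sites.

Fix a grid of spacing $h_n$ outside $D$, at distance about $h_n$ from it. Let $\bar V_j$ be the closed span of the point masses on this grid and at $x_1,\dots,x_j$. Let $g=\varphi(x)\,dx$, where $\varphi\ge0$ is a nonzero smooth bump supported in the interior of $D$. For large $j\le n$,
$$ch_j^{2s}\le{\rm dist}(g,\bar V_j)^2\le Ch_j^{2s}.\tag{4.2}$$
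For the upper bound, move the mass of $g$ to the sites by Lemma 1(a), one cube of side $h_j$ at a time, and apply Lemma 1(b,d). For the lower bound, let $F$ be a sum of about $j$ nonnegative bumps of height 1 and width $ch_j$, placed between the sites. Then $F$ annihilates $\bar V_j$, while $g(F)\ge c$ and $|F|_*\le Ch_j^{-s}$.

Fix a small $\delta>0$. For $i>\delta n$ the grid provides a completion, with constants depending on $\delta$. The corresponding vectors $\bar e_i=\bar u_i/\|\bar u_i\|$ span the orthogonal differences $\bar V_i\ominus\bar V_{i-1}$. For $\delta$ small enough, (4.2) gives
$$\sum_{i>\delta n}\langle g,\bar e_i\rangle^2\ge h_n^{2s}.$$
On the other hand, Lemma 2 gives, uniformly in these $i$,
$$|\langle g,\bar e_i\rangle|\le Ch_i^{\nu+d}\Bigl\{\varphi(x_i)\Bigl|\int\chi_i\Bigr|+o(1)\Bigr\}.$$
The integrals are bounded, and $nh_n^{2\nu+2d}=h_n^{2s}$. Hence at least $cn$ indices $i>\delta n$ have $|\int\chi_i|\ge c$ and $t_i\ge c/h_n$.

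Fix such an index and pass to local units. Let $F_0\ge0$ be a nonzero smooth bump supported in $1<|y|<2$. Put $F=F_0(\cdot/r)$, where $r=C_1m^{1/d}$ with $C_1$ large. As $r\to\infty$ and $hr\to0$,
$$r^{2s}\,\bar u(F)=\int\chi(y)(A_{hr}F_0)(y/r)\,dy=\{(-\Delta)^sF_0\}(0)\int\chi+o(1).$$
For non-integer $s$, the kernel of $(-\Delta)^s$ away from the origin is a nonzero multiple of $|y|^{-d-2s}$. Also $m\le\sqrt n$ ensures $hr\to0$. So $|\bar u(F)|\ge cr^{-2s}$ for large $C_1$ and $n$.

Let $u$ be the prediction error measure based on $N_i$. For the near rule $u(F)=0$, and the dual norm of $F$ is $O(r^{d/2-s})$. Therefore
$$\|u-\bar u\|^2\ge cr^{-2s-d}.$$

For an arbitrary $N_i$, its members contribute at most $Cmr^{-d-2s}$ to $\bar u(F)$, by Lemma 2. This is less than half of $|\bar u(F)|$ when $C_1$ is large. The rest comes from $O(r^d)$ points at which $u$ has no weight. By the Cauchy–Schwarz inequality and Lemma 1(c),
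$$\|u-\bar u\|^2\ge c|u-\bar u|_2^2\ge cr^{-4s-d}.$$

The error measure $u^*$ based on all predecessors has $\|u^*-\bar u\|^2\le Ch^{2s+d}$, by Lemma 3(i). This is negligible, since $r^{-4s-d}\ge ch^{2s+d/2}$. By (3.1), each of the $cn$ indices contributes the claimed amount to (4.1). The remaining terms are nonnegative.

*Proof of (iii).* Let $u_i$ be the prediction error measure based on $N_i$, and $e_i=u_i/\|u_i\|$. The estimator is $n^{-1}\sum Z(e_i)^2$. For any $F$,
$${\rm Var}\sum Z(e_i)^2\ge2\Bigl\{\sum e_i(F)^2\Bigr\}^2\Big/|F|_*^4.$$
Put $M_i=h_i^{-1}\int(x-x_i)\,du_i(x)$, and suppose that $|M_i|$ is bounded below for all $i>n/2$. Since $\nu<1$, we have $\|u_i\|\le Ch_i^\nu$. Take $F$ equal on $D$ to the constant 1 or to a coordinate function. For one of these choices, $\sum e_i(F)^2$ is at least a constant times $nh_n^{2-2\nu}$. This gives the stated bound.

To obtain such a design, start from any design satisfying (1.2). Move the sites $x_i$, $i>n/2$, one after another, each within $D$ and by at most $h_n/(4K)$. This preserves (1.2) with a larger $K$. We claim that at each step some allowed position makes $|M_i|$ exceed a fixed positive constant.

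Otherwise there is a sequence along which the supremum of $|M_i|$ over allowed positions tends to zero and the nearby predecessors, in local units, converge. Choose a small ball of allowed positions $x$ on which the $m$ nearest points $y_1,\dots,y_m$ of the limit configuration do not change. The prediction weights $a_j(x)$ are bounded, by Lemma 1(c). The variogram is asymptotic to a multiple of $|x|^{2\nu}$ at the origin, so the normal equations converge to
$$\sum_ja_j=1,\qquad \sum_ja_j|y_j-y_k|^{2\nu}+a_0=|x-y_k|^{2\nu}\quad(k=1,\dots,m).$$
This ordinary kriging system is nonsingular. Thus each limiting $a_j(x)$ is a linear combination of 1 and the functions $|x-y_k|^{2\nu}$.

Vanishing of $M_i$ means that $x=\sum a_j(x)y_j$ on the ball. By analyticity this holds on the connected set $\mathbb R^d\setminus\{y_1,\dots,y_m\}$. Each $|x-y_k|^{2\nu}$ fails to be smooth at $y_k$, so its coefficient must vanish. Then $x$ is constant, a contradiction. ∎

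## 5. The RL method

Filtering removes the defect found in part (iii), without changing the exponents. Maximise (1.6) over $\sigma>0$, over $\nu\in[\nu_-,\nu_+]$, and over $\kappa$ in a compact subinterval of $(0,\infty)$ containing the true value. For $d\ge4$, hold $\kappa$ at its true value. For $d\le3$ it is a nuisance parameter that cannot be estimated consistently (Zhang, 2004).

Let $\widehat\theta$ be the resulting estimator of $\theta=(\log\sigma^2,\nu)$. Let $J_n$ be the Fisher information for $\theta$ in the full data, with $\kappa$ known.

**RL Proposition.** *Use either rule, fix $m\ge m_0$, and let $\eta>0$.*

(i) *There are matrices $G_n$ such that $G_n^{1/2}(\widehat\theta-\theta_0)\to_d{\rm N}_2(0,I)$ and, for all large $n$,*
$$(1-Cm^{-\gamma+\eta})\,J_n\ \le\ G_n\ \le\ J_n.$$

(ii) *If only $\sigma^2$ is unknown and $s$ is not an integer, then for all large $n$,*
$$cm^{-\gamma}\le1-{\rm efficiency}\le Cm^{-\gamma}.$$

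*Proof.* The assertions are invariant under invertible affine changes of $\theta$. We use $\theta=(\alpha,\nu)$, where $\alpha=\log\sigma^2+2(\nu-\nu_0)\log h_n$.

Divide the indices into levels $I_l=\{i:\ n2^{-l-1}<i\le n2^{-l}\}$. Put $\lambda_i=(2/d)\log(n/i)$, which is $O(1+l)$ on $I_l$. Call $i$ *deep* if $t_i\ge L=n^{1/(4d)}$. By (3.3), only $O(n^{1-c})$ indices are not deep. We may take $\eta$ small, and we write $\varepsilon=m^{-(\gamma-\eta)/2}$.

*Step 1: the terms of the score.* The derivative of the log spectral density acts as a multiplier $\Psi$. It is the identity for $\alpha$, and it is $\Psi_n=\Psi_i+\lambda_i$ for $\nu$.

Let $P_i$ be the projection on the space $V_i$ of filters on $N_i$, and put $e_i=u_i/\|u_i\|$. Differentiating the relation $u_i\perp V_i$ shows that $u_i$ has derivative $-P_i\Psi u_i$, and that $v_i$ has derivative $\langle\Psi u_i,u_i\rangle$. So each component of the RL score $U$ is
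$$\sum_{i>i_0}\{Z(e_i)Z(b_i)-\langle e_i,b_i\rangle\},\qquad b_i=P_i\Psi e_i+\tfrac12\langle\Psi e_i,e_i\rangle e_i.\tag{5.1}$$
In particular it has mean zero.

The exact score $U^*$ has the same form, summed over all $i$, with $V_i$ replaced by all measures on the predecessors. We mark its ingredients with a star. The vectors $e_i^*$ are orthonormal. A bar marks the same ingredients for a completion.

Let $f_i$ be $b_i$ computed with $\Psi_i$ in place of $\Psi$. Then $b_i=e_i/2$ for $\alpha$, and $b_i=f_i+\lambda_ie_i/2$ for $\nu$.

Let $i$ be deep. By (3.1) and Lemma 3, $\|e_i-\bar e_i\|\le Cm^{-\gamma/2}$. Applying Lemma 1(e) to the dyadic pieces in Lemma 3(i) gives $\|\Psi_i\bar e_i\|\le C$. By Lemma 2,
$$P_i\Psi_ie_i-\bar P\Psi_i\bar e_i=P_i\Psi_i(e_i-\bar e_i)+(I-P_i)\bar u_i'/\|\bar u_i\|.$$
Lemma 1(e) and symmetry of $\Psi_i$ show that $P_i\Psi_i$ has norm at most $C\log m$. The last term is $O(\varepsilon)$, by Lemma 3 for $\bar u'$ with $\beta$ close to $2s$. Also
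$$\langle\Psi_ie_i,e_i\rangle-\langle\Psi_i\bar e_i,\bar e_i\rangle=\langle\Psi_i(e_i+\bar e_i),e_i-\bar e_i\rangle=O(\varepsilon).$$

The same argument applies to the starred quantities, using Lemma 3(i) with $R=L$ and the factor $\log n$ in place of $\log m$. Thus, for deep $i$,
$$\|e_i-\bar e_i\|+\|f_i-\bar f_i\|\le C\varepsilon,\qquad \|e_i^*-\bar e_i\|+\|f_i^*-\bar f_i\|=O(n^{-c}).\tag{5.2}$$
For all $i$, Lemma 1(e) gives $\|b_i\|+\|b_i^*\|\le C_m\log n$.

*Step 2: the two scores are close.* We claim that, over the deep indices of one level, $(e_i)$ and $(f_i)$ have a Bessel bound independent of $m$.

Let $g_i$ be either family. Then $g_i$ is a filter of radius $R_1h_i$, with $R_1\asymp m^{1/d}$ for the near rule and $R_1\asymp m^{2/d}$ for the graded rule. In both cases $\varepsilon\le CR_1^{-s}$. By (5.2) and Lemma 3(i), for each $R\in[R_0,R_1]$ there is a filter supported in $B(x_i,Rh_i)$ within $CR^{-s}$ of $g_i$.

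Telescope over dyadic $R$. At scale $R$ the overlap is $O(R^d)$, so by Lemma 1(d) the differences have Bessel bound $CR^{d/2-s}$. Since $s>d/2$, these bounds are summable, and the claim follows.

Now write
$$\sum e_i\otimes b_i-\sum e_i^*\otimes b_i^*=\sum(e_i-e_i^*)\otimes b_i+\sum e_i^*\otimes(b_i-b_i^*).$$
By (2.1), (5.2) and the claim, the deep indices of $I_l$ contribute at most $C\varepsilon(1+l)|I_l|^{1/2}$ to the norm. The sum over $l$ is $O(\varepsilon\sqrt n)$.

For the other indices of a level, Lemma 1(d) gives $(b_i)$ the Bessel bound $C_m\log n$. Their total contribution is therefore $o(\sqrt n)$. So is that of the $i_0$ initial terms of $U^*$. Hence
$${\rm E}|U-U^*|^2\le C\varepsilon^2n\quad\text{for large }n.\tag{5.3}$$

*Step 3: information.* The terms of $U^*$ are martingale differences. For deep $i$, we have $\langle\Psi_ne_i^*,e_i^*\rangle=\lambda_i+O(1)$. Thus for any vector $t$,
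$$t^{\rm t}J_nt\ge\tfrac12\sum_{i\text{ deep}}\{t_1+t_2(\lambda_i+O(1))\}^2\ge cn|t|^2.$$
The last inequality follows by using level 0 together with one fixed, sufficiently distant level. The bounds on $b_i^*$ also give $t^{\rm t}J_nt\le Cn|t|^2$.

Let $H_n$ be the negative expected Hessian of (1.6). Differentiating ${\rm E}_\theta U(\theta)=0$ gives $H_n={\rm cov}(U,U^*)$. The Godambe matrix
$$G_n=H_n({\rm Var}\,U)^{-1}H_n$$
is therefore the variance of the linear projection of $U^*$ on $U$. Consequently
$$0\le J_n-G_n\le{\rm Var}(U^*-U)\le C\varepsilon^2J_n,$$
which is the matrix inequality in (i).

For $m\ge m_0$, (5.3) also shows that $H_n$ and ${\rm Var}\,U$ have eigenvalues of order $n$. By Lemma 1(d), applied level by level, the quadrat forms (5.1) have operator norm at most $C_m\log^2n$. This is negligible compared with their standard deviation. Diagonalising and applying Lyapunov's theorem to linear combinations gives $({\rm Var}\,U)^{-1/2}U\to_d{\rm N}_2(0,I)$.

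*Step 4: the maximiser.* In this step all constants may depend on $m$. In local units, $u_i$ minimises
$$\int|\widehat u|^2(\tau+|\omega|^2)^{-s}\,d\omega,\qquad \tau=\kappa^2h_i^2,$$
over a fixed affine space of filters. By Lemma 1(b,c), this form is comparable to $|u|_2^2$, uniformly over the allowed $(\nu,\kappa)$. We have $|\widehat u|\le C|u|_2\min(1,|\omega|^{q+1})$ and $q>\nu_+$. So its derivatives of any order in $\nu$, and of order at most one in $\tau$, are bounded. The same then holds for the weights of $u_i$ and for the logarithm of the minimum.

Let $v_i^0$ be the value of $v_i$ at the truth. Up to an additive constant,
$$-2\log{\rm rl}_n=\sum_{i>i_0}(\zeta_i+e^{-\zeta_i}W_i),\qquad W_i=Z(u_i)^2/v_i^0,\tag{5.4}$$
where
$$\zeta_i=\log(v_i/v_i^0)=\alpha+(\nu-\nu_0)\lambda_i+O(|\nu-\nu_0|+h_i^2).\tag{5.5}$$
We have ${\rm E}W_i\ge1$, because the true filter minimises the true variance.

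On $I_l$, write $e^{-\zeta_i}$ as a factor common to the level times a function $\xi_i(\nu,\kappa)$ that is bounded above and below. By (2.1) and Lemma 1(d), the sum $\sum_{I_l}\xi_i(W_i-{\rm E}W_i)$ has variance $O(|I_l|)$. So do its derivatives of order at most one in each of $\nu$ and $\kappa$. Integrating these derivatives shows that its supremum in absolute value has mean $O(|I_l|^{1/2})$.

Hence, with probability tending to one,
$$\sum_{I_l}e^{-\zeta_i}W_i\ge(1-Cn^{-1/8})\sum_{I_l}e^{-\zeta_i}$$
for all parameter values and all levels with $n2^{-l}\ge\sqrt n$. On the remaining levels, bound each term of (5.4) below by $-|\alpha|-C\log n$. At the truth, (5.4) equals $n+o_p(n)$.

Put $\Phi(\zeta)=\zeta+e^{-\zeta}-1\ge0$. At the maximiser we obtain
$$\sum_{i>\sqrt n}\Phi(\zeta_i+o(1))\le o_p(n)+C\sqrt n\,(|\alpha|+\log n).$$
Since $\Phi(\zeta)\ge|\zeta|-1$, level 0 shows that $\widehat\alpha=O_p(1)$. The right side is then $o_p(n)$, so $\zeta_i$ is $o_p(1)$ for all but $o_p(n)$ indices. Comparing (5.5) on level 0 and on one fixed distant level gives $\widehat\nu\to_p\nu_0$, and then $\widehat\alpha\to_p0$.

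On a small fixed neighbourhood of $\theta_0$, the third $\theta$-derivatives of (5.4) are bounded by
$$\sum_i(n/i)^{1/2}(1+\lambda_i)^3X_i,$$
where $X_i\ge0$ and ${\rm E}X_i\le C$. This is $O_p(n)$. The Hessian of (1.6) at the truth is $-H_n+O_p(\sqrt n)$, by the levelwise variance bound. Changing $\kappa$ changes the score and the Hessian at $\theta_0$ by at most $\sum h_i^2(1+\lambda_i)^2X_i$, which is $o_p(\sqrt n)$ for $d\le3$.

Taylor expansion of the score equation now yields
$$\widehat\theta-\theta_0=H_n^{-1}U+o_p(n^{-1/2}).$$
This proves (i).

*Step 5: the loss is attained.* With only $\sigma^2$ unknown, the estimator is the mean of the $Z(e_i)^2$. Put $r_i=e_i-e_i^*$ and $E=\sum e_i^*\otimes r_i$, with sums over $i>i_0$. Then
$$\frac1{\rm efficiency}-1=\frac1n\Bigl\|E+E^{\rm t}+\sum r_i\otimes r_i\Bigr\|^2+o(1).\tag{5.6}$$
Step 2 for the $\alpha$-component needs no $\eta$, and gives the upper bound in (ii).

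The tensor $E$ is triangular in the basis $(e_i^*)$. Also $\|r_i\|^2=2-2(v_i^*/v_i)^{1/2}$ and $v_i\ge{\rm Var}(Z_i\mid Z_{N_i})$. Part (ii) of the VL Proposition therefore gives, for large $n$,
$$\|E+E^{\rm t}\|^2\ge2\sum\|r_i\|^2\ge cnm^{-\gamma}.$$

For deep $i$ put $\widetilde r_i=e_i-\bar u_i^L/\|\bar u_i\|$, with $\bar u_i^L$ from Lemma 3(i). For other $i$ put $\widetilde r_i=0$. Telescoping from $R_1$ to $L$, as in Step 2, shows that $(\widetilde r_i)$ has Bessel bound $CR_1^{d/2-s}$ on each level. Moreover $\sum\|r_i-\widetilde r_i\|^2=O(n^{1-c})$, and $(r_i)$ has Bessel bound $C_m$ on each level. Hence
$$\Bigl\|\sum r_i\otimes r_i\Bigr\|\le CR_1^{d/2-s}m^{-\gamma/2}\sqrt n+o(\sqrt n).$$
For $m\ge m_0$ and large $n$, this is less than half of $\|E+E^{\rm t}\|$. The lower bound follows from (5.6). ∎

**Remark 5.1.** By a diagonal argument, if $m=m_n$ tends to infinity sufficiently slowly, then $J_n^{1/2}(\widehat\theta-\theta_0)\to_d{\rm N}_2(0,I)$. Full efficiency is thus reached with a criterion whose cost is arbitrarily close to linear. The estimator is also unchanged by an unknown polynomial trend of degree at most $q$.

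## 6. Examples and illustrations

### 6.1. The common planar models

For $d=2$ and half-integer $\nu$, the number $s$ is not an integer, so the lower bounds apply. The table gives the exact order of $\limsup_n{\rm KL}_n/n$. It is also the exact order of the efficiency loss of the RL for $\sigma^2$.

| $\nu$ | near rule | graded rule |
|---|---|---|
| $1/2$ | $m^{-5/2}$ | $m^{-4}$ |
| $3/2$ | $m^{-7/2}$ | $m^{-6}$ |
| $5/2$ | $m^{-9/2}$ | $m^{-8}$ |

Nearest neighbours are therefore not rate optimal. This gives a theoretical counterpart to the numerical finding of Stein, Chi and Welty (2004).

### 6.2. Logarithmically many neighbours

For the planar exponential covariance, keeping ${\rm KL}_n$ bounded requires $m\ge cn^{2/5}$ with nearest neighbours, and $m\ge cn^{1/4}$ with any conditioning sets. The polylogarithmic guarantees known for differential operators thus do not extend to fractional order. Efficient estimation needs far less than a bounded divergence, as Remark 5.1 shows.

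## 7. Concluding remarks

### 7.1. Why the ranking changes

The QL adds to the likelihood a term that fits the marginal distribution. A long Markov chain visits that distribution many times, so the term does little harm. A field on a bounded region supplies essentially one draw of its large-scale behaviour, and the QL counts this draw in every block. Taking the ratio (1.3) removes most of the repetition. Part (iii) of the VL Proposition shows that a remainder can survive in the local slopes, and filtering removes it.

### 7.2. What is not claimed

The results assume (1.2), isotropy and observation without error. Optimality of the graded rule is proved in Kullback–Leibler divergence, among products (1.3) whose ordering satisfies (1.2). We have not tracked constants, so the theory does not say at which $m$ that rule overtakes nearest neighbours. The boundary term $k_n$ and the exponent $\eta$ may be improvable. For integer $s$ the upper bounds hold but need not be sharp, as the Ornstein–Uhlenbeck process shows.

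## Appendix: proof of Lemma 1

(a) This is local polynomial reproduction on a domain with an interior cone condition; see Wendland (2005, Theorem 3.14). For subsets of $\mathbb R^d$, apply it on a cube containing $x$.

(b) Taylor's formula gives $|\widehat g(\omega)|\le C|g|_1\min\{1,(r|\omega|)^{q+1}\}$. Integrate its square against $|\omega|^{-2s}$, using $0<\nu<q+1$.

(c) For integers $k\ge0$, disjointness gives $\|F\|_{H^k}\le Ch^{d/2-k}|a|$. Interpolation gives the bound for $k=s$. For the second claim, test $g$ against such an $F$, with narrow bumps of height 1 and $a_y=g_y$.

(d) Let $[F]_{s,B}$ be the Sobolev–Slobodeckij seminorm on $B$. On a ball of fixed size,
$$\inf_p\|F-p\|_{H^s(B)}\le C[F]_{s,B},\tag{A.1}$$
where $p$ ranges over polynomials of degree less than $s$ (Dupont and Scott, 1980). Let $\varphi_k$ be a rescaled cutoff that equals 1 on $B(z_k,r)$ and is supported in the doubled ball. Since $g_k$ annihilates $p$, rescaling (A.1) gives
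$$|g_k(F)|\le\|g_k\|\inf_p|\varphi_k(F-p)|_*\le C\|g_k\|\,[F]_{s,B(z_k,2r)}.$$
The squares of these seminorms sum to at most $CN|F|_*^2$. The claim follows from the Cauchy–Schwarz inequality and duality.

(e) Write $h=h_i$. For $\lambda\ge1/h$, separation gives
$$\int_{|\omega|\le\lambda}|\widehat g|^2\,d\omega\le C\lambda^d\sum_{y,z}g_yg_z\,e^{-\lambda^2|y-z|^2/4}\le C\lambda^d|g|_2^2.$$
Sum over dyadic shells and use (c). The frequencies above $1/h$ then contribute at most $C\|g\|^2$ to $\|\Psi_ig\|^2$. Below $1/h$ the multiplier is $O(\log(1+i))$, which proves the first claim.

For a filter of radius $Rh$, fix a large constant $A$. The multiplier is $O(\log R)$ on $R^{-A}\le h|\omega|\le1$. On $h|\omega|<R^{-A}$, use the Taylor bound in (b), together with $|g|_1\le CR^{d/2}h^{-\nu}\|g\|$ from (c). This region contributes at most
$$CR^{\,d+2q+2-2A(q+1-\nu)}(\log R)^2\,\|g\|^2,$$
which is $O(\|g\|^2)$ for large $A$. ∎
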